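\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\dF}{\mathrm{d}_F}

\title{Unconditional convergence and consistency of flat flows for volume-preserving mean curvature flow with contact angle}
\author{Claude}
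\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimizing movement scheme for a droplet in a half space which moves by mean curvature under a volume constraint and a contact angle condition. We show that each of its limits is a weak solution of the motion law, up to the boundary and with the sharp energy dissipation inequality. No convergence of energies is assumed, and the dimension is arbitrary. As a consequence, the scheme converges to the smooth solution as long as the latter exists. Without the volume constraint the limits are Brakke flows. In ambient dimension above seven this is new even for the original scheme without boundary. The main step is a sharp localized energy inequality for one time step, obtained by interpolating between consecutive iterates where both are flat graphs.
\end{abstract}

\noindent\textbf{MSC codes.} 35D30, 49Q20, 53E10.

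\section{Introduction}\label{sec:intro}

In all that follows, $d\ge1$ is an integer, $\Omega:=\R^d\times(0,\infty)$, $\kappa\in(0,\frac12]$, and $\beta:\partial\Omega\to\R$ is a Lipschitz function with $|\beta|\le1-2\kappa$. We also fix $a\in\{0,1\}$. Our subject is the evolution of sets $E_t\subset\Omega$ by
\begin{equation}\label{eq:flow}
\begin{cases}
v=-H_{E_t}+\lambda&\text{on }\partial E_t\cap\Omega,\\
\nu_{E_t}\cdot(-e_{d+1})=\beta&\text{on }\overline{\partial E_t\cap\Omega}\cap\partial\Omega,
\end{cases}
\qquad
\lambda(t)=\frac{a}{\cH^d(\partial E_t\cap\Omega)}\int_{\partial E_t\cap\Omega}H_{E_t}\,d\cH^d.
\end{equation}
Here $\nu_{E_t}$ is the outer normal, $v$ is the outward speed, and the mean curvature $H_{E_t}$ is positive on balls. The case $a=1$, in which volume is preserved, is the main one. The case $a=0$ is the unconstrained flow.

\medskip
The system describes a drop on a flat substrate with adhesion coefficient $\beta$, and the boundary condition is Young's law. Formally, \eqref{eq:flow} is the gradient flow of the capillary energy. Since drops can pinch off or merge, a global theory requires weak solutions.

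For the flow without constraint, the classical weak notion is Brakke's \cite{B78}. Stuvard and Tonegawa \cite{ST} coupled it with a transport equation for the enclosed sets, and called the result a generalized BV flow. Tashiro \cite{Ta24} constructed Brakke flows with a constant contact angle by elliptic regularization, and Eto and Jang \cite{EJ26} proved that a Chambolle-type scheme with contact angle converges to the viscosity solution. For the volume-preserving flow without boundary, the Allen--Cahn approximation yields $L^2$-flows in the sense of \cite{MR08}, see Takasao \cite{T23}. It also yields varifold solutions with a weak--strong uniqueness property \cite{P25} and a modified Brakke inequality \cite{CT25}.

\medskip
We study the minimizing movement scheme of Almgren--Taylor--Wang \cite{ATW93} and Luckhaus--Sturzenhecker \cite{LS95}, whose limits are called flat flows. It was adapted to the volume constraint in \cite{MSS16}, to the contact angle in \cite{BK18}, and to both by Jang \cite{J25}. Jang proves that flat flows for \eqref{eq:flow} exist. He shows that they solve the equation under two further hypotheses, both inherited from \cite{LS95}: no interfacial area is lost in the limit, and $d\le6$. He also asks whether flat flows agree with smooth solutions. Such consistency is known with the volume constraint alone \cite{JN}, and with the contact angle alone in $\R^3$ \cite{K24}.

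The work closest to ours is that of De Gennaro and Stuvard \cite{DS26}. They remove the hypothesis on the area for the original scheme, which has no boundary and no constraint, when $d\le6$. They prove that its varifold limits are Brakke flows and that flat flows are generalized BV flows. Their proof uses a curvature bound coming from the stable Bernstein theorem, which restricts the dimension, and a calibration coming from Chambolle's convex reformulation of the scheme. See \cite{DS26} also for a result of Laux and Poiatti on a modified scheme.

We remove both hypotheses of \cite{J25} (Theorem \ref{thm:main}) and answer the consistency question (Theorem \ref{thm:consistency}), for every $d\ge1$. As a special case, the result of \cite{DS26} extends to all dimensions (Corollary \ref{cor:main}).

\medskip
The difficulty is the following. Comparing an iterate $E$ with its predecessor $F$ gives only half of the expected dissipation, and gives no local information. The tools of \cite{DS26} are not available, because minimizers can be singular and the penalized volume constraint couples distant parts of the interface.

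We insert a third set $G$ between $F$ and $E$. Rectifiability of the limit varifold shows that most of $\partial E$ consists of flat sheets of width $K\sqrt h$, where $h$ is the time step and $K$ is as large as we please. We obtain $G$ from $F$ by moving the corresponding sheets of $\partial F$ onto those of $\partial E$. The passage from $F$ to $G$ is estimated sharply by the convexity of the area of graphs, and the cut-off errors are small because $K$ is large. The remaining volume $|E\Delta G|$ is $o(h)$, so a crude cut-and-paste argument suffices to pass from $G$ to $E$. All singularities and the contact line lie in this remainder. In particular, we use no boundary regularity theory.

\medskip
Two limitations should be noted. We do not claim that the limit interface has multiplicity one after singularities have formed. Also, for $a=1$ our localized energy inequality contains an error term, although the global one is sharp.

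\medskip
Section \ref{sec:prelim} sets up the notation and states the results. Section \ref{sec:approx} collects the estimates for the scheme and derives Theorem \ref{thm:main} from the one-step estimate, Proposition \ref{prop:key}. That proposition is proved in Section \ref{sec:key}, and Theorem \ref{thm:consistency} is proved in Section \ref{sec:consistency}. Unless stated otherwise, the constants $C,c>0$ depend only on $d,\kappa,\mathrm{Lip}(\beta)$ and the volume and perimeter of the initial set.

\section{Preliminaries and main results}\label{sec:prelim}

We write $x=(x',x_{d+1})$, and $\nabla',\dv'$ act on $x'$. The class $BV(\Omega,\{0,1\})$ consists of the subsets of $\Omega$ of finite volume and finite perimeter, each identified with its set of points of density one. For such a set $E$, let $P(E)$ be its perimeter in $\R^{d+1}$. Let $\Tr(E)$ be its trace on $\partial\Omega$, which equals $\partial^*E\cap\partial\Omega$ up to an $\cH^d$-null set. We put
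\[
\mu_E:=\cH^d\llcorner(\partial^*E\cap\Omega),\quad \Gamma_E:=\operatorname{spt}\mu_E,\quad
\gamma_E:=\mu_E+\beta\,\cH^d\llcorner\Tr(E),\quad C_\beta(E):=\gamma_E(\Ob).
\]
Thus $C_\beta$ is the capillary energy, and $\Gamma_E\cap\Omega=\partial E\cap\Omega$. We denote by $V_E$ the multiplicity-one varifold of $\partial^*E\cap\Omega$, regarded as a varifold in $\R^{d+1}$, and by $\delta V$ the first variation of a varifold $V$. A field $\Psi\in C^1(\Ob,\R^{d+1})$ is \emph{admissible} if $\Psi_{d+1}=0$ on $\partial\Omega$. Test functions need not have compact support in space, since all our sets will be bounded.

Let $\sd_F:=\dist(\cdot,F)-\dist(\cdot,F^c)$ and $\dF:=|\sd_F|$. The complement may be taken in $\R^{d+1}$ or in $\Omega$, and our proofs cover both readings. In either case $\sd_F$ is $1$-Lipschitz, and
\begin{equation}\label{eq:dist}
\min\{\dist(x,\Gamma_F),x_{d+1}\}\le\dF(x)\le\dist(x,\Gamma_F)\qquad\text{for }x\in\Ob.
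\end{equation}
Fix a set $E_0\in BV(\Omega,\{0,1\})$ with $E_0\subset B_{R_0}$ and $m_0:=|E_0|>0$. For $h\in(0,1)$ let
\[
\cF^h(E,F):=C_\beta(E)+\frac1h\int_{E\Delta F}\dF\,dx+\frac a{\sqrt h}\big||E|-m_0\big|.
\]
This is the functional of \cite{J25} if $a=1$, and that of \cite{BK18} if $a=0$.

\begin{defn}
Let $F_0:=E_0$, and for $k\ge1$ let $F_k$ be any minimizer of $\cF^h(\cdot,F_{k-1})$ in $BV(\Omega,\{0,1\})$, with $F_k:=\emptyset$ if $F_{k-1}=\emptyset$. The family $E^h_t:=F_{\lfloor t/h\rfloor}$ is an \emph{approximate flat flow}. A \emph{flat flow} is an $L^1$-limit of approximate flat flows along a sequence $h\to0$.
\end{defn}

\begin{theorem}[Flat flows are weak solutions]\label{thm:main}
Let $d\ge1$. Every sequence of approximate flat flows with $h\to0$ has a subsequence along which
\begin{align*}
&E^h_t\to E_t\text{ in }L^1,\qquad \gamma_{E^h_t}\to\gamma_t\text{ weakly}^*&&\text{for every }t\ge0,\\
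&V_{E^h_t}\to V_t\text{ as varifolds},\qquad\Tr(E^h_t)\to W_t\text{ in }L^1(\partial\Omega)&&\text{for a.e. }t\ge0.
\end{align*}
Let $\mu_t$ be the weight of $V_t$. There are a vector field $\bv\in L^2(\mu_t\,dt)$ and a function $\lambda$ with $\int_0^T\lambda^2dt\le Ca(1+T)$ for all $T>0$, such that the following hold.
\begin{itemize}
\item[(i)] We have $E_t\subset B_{C(R_0+1+t)}$, and $|E_t|=m_0$ if $a=1$. For $0<s<t$,
\[
|E_t\Delta E_s|\le C(d,\kappa)P(E_0)|t-s|^{1/2}.
\]
The limit $E_{0+}:=\lim_{t\downarrow0}E_t$ agrees with $E_0$ a.e. outside $\partial E_0$.

\item[(ii)] For a.e. $t$, the varifold $V_t$ is integral and has bounded first variation in $\R^{d+1}$, the set $W_t$ has finite perimeter in $\partial\Omega$, and $\gamma_t=\mu_t+\beta\cH^d\llcorner W_t$. If $\theta_t$ is the multiplicity of $V_t$, then
\begin{equation}\label{eq:parity}
\theta_t+\chi_{W_t}\equiv\chi_{\partial^*E_t}\pmod 2\qquad\cH^d\text{-a.e. in }\R^{d+1}.
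\end{equation}

\item[(iii)] (Motion law and Young's law) For a.e. $t$ and all admissible $\Psi$,
\begin{equation}\label{eq:motion}
\delta V_t(\Psi)+\int_{W_t}\dv'(\beta\Psi')\,d\cH^d+\int\bv\cdot\Psi\,d\mu_t=\lambda(t)\int_{E_t}\dv\Psi\,dx.
\end{equation}
The field $\bv$ is normal to $V_t$ and vanishes $\mu_t$-a.e. on $\partial\Omega$. In $\Omega$, the varifold $V_t$ has a generalized mean curvature vector $\bH$, and
$\bv=\bH+\lambda\theta_t^{-1}\chi_{\partial^*E_t}\nu_{E_t}$.

\item[(iv)] (Transport) For $t>0$ and $\phi\in C^1(\Ob\times[0,t])$,
\begin{equation}\label{eq:transport}
\int_{E_t}\phi(\cdot,t)\,dx-\int_{E_{0+}}\phi(\cdot,0)\,dx=\int_0^t\Big(\int_{E_\tau}\partial_t\phi\,dx+\int\phi\,\bv\cdot\nu_{E_\tau}\,d\mu_{E_\tau}\Big)d\tau.
\end{equation}
If $a=1$, then $\lambda(t)\int\theta_t^{-1}d\mu_{E_t}=-\int\bH\cdot\nu_{E_t}\,d\mu_{E_t}$ for a.e. $t$.

\item[(v)] (Sharp dissipation) For $s=0$ and for a.e. $s>0$, and for all $t>s$,
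\begin{equation}\label{eq:sharp}
\gamma_t(\Ob)+\int_s^t\!\!\int|\bv|^2d\mu_\tau\,d\tau\le\gamma_s(\Ob).
\end{equation}

\item[(vi)] (Localized dissipation) For all $0<s<t$ and $0\le\phi\in C^1(\Ob\times[s,t])$,
\begin{equation}\label{eq:brakke}
\gamma_\tau(\phi(\cdot,\tau))\Big|_{\tau=s}^{t}\le\int_s^t\Big(\gamma_\tau(\partial_t\phi)+\int(\nabla\phi\cdot\bv-\phi|\bv|^2)\,d\mu_\tau\Big)d\tau+Ca(1+t-s)\|\phi\|_\infty.
\end{equation}
If $a=0$ and $|\partial E_0|=0$, then $s=0$ is allowed.
\end{itemize}
\end{theorem}

For $a=0$, \eqref{eq:brakke} is Brakke's inequality up to the boundary, with no boundary condition on $\phi$. The set $E_{0+}$ appears because the dissipation term does not detect changes inside $\partial E_0$. Under the usual assumption $|\partial E_0|=0$, it equals $E_0$.

\begin{corollary}\label{cor:main}
Let $d\ge1$ and $|\partial E_0|=0$.
\begin{itemize}
\item[(i)] If $\mu_{E^h_t}\to\mu_{E_t}$ weakly$^*$ in $\R^{d+1}$ for a.e. $t$, then $V_t=V_{E_t}$ and $W_t=\Tr(E_t)$ for a.e. $t$. Hence the flat flow is a BV-distributional solution of \eqref{eq:flow} in the sense of \cite[Theorem 2]{J25}.
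\item[(ii)] For the scheme of \cite{ATW93,LS95} in $\R^{d+1}$, the varifold limits are integral Brakke flows, and every flat flow satisfies \eqref{eq:transport} with $\bv=\bH$.
\end{itemize}
\end{corollary}

By a \emph{smooth solution} on $[0,T]$ we mean sets $A_t=\{x\in\Omega:\varrho(x,t)<0\}\ne\emptyset$ which satisfy \eqref{eq:flow} pointwise. Here $\varrho\in C^\infty(\Ob\times[0,T];[-1,1])$ equals $1$ for large $|x|$, and $\nabla\varrho\ne0$ on $\Sigma_t:=\{\varrho(\cdot,t)=0\}$.

\begin{theorem}[Consistency]\label{thm:consistency}
Let $d\ge1$, let $\beta$ be smooth, and let $\{A_t\}_{t\in[0,T]}$ be a smooth solution with $A_0=E_0$. Then, for any choice of approximate flat flows and without passing to subsequences,
\[
|E^h_t\Delta A_t|\to0\quad\text{and}\quad C_\beta(E^h_t)\to C_\beta(A_t)\qquad\text{as }h\to0,\text{ for every }t\in[0,T].
\]
Moreover, the limits in Theorem \ref{thm:main} satisfy $V_t=V_{A_t}$ and $W_t=\Tr(A_t)$ for a.e. $t\in[0,T]$.
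\end{theorem}

Besides the basic theory of sets of finite perimeter, we use the following two results.
\begin{itemize}
\item[(F1)] A sequence of integral $d$-varifolds in $\R^{d+1}$ with uniformly bounded supports, masses and first variations subconverges to an integral varifold $V$ (Allard, see \cite[\S42]{S83}). If they are the multiplicity-one varifolds of $\partial^*G_j$, and $G_j\to G$ in $L^1$, then the multiplicity of $V$ is congruent to $\chi_{\partial^*G}$ modulo $2$, $\cH^d$-a.e. (White \cite[Theorem 1.1]{W09}).
\item[(F2)] A set $G$ is a $(\Lambda,r_0)$-minimizer in an open set $U$ if $P(G,B\cap U)\le P(G',B\cap U)+\Lambda|G\Delta G'|$ whenever $G\Delta G'\Subset B\cap U$ for a ball $B$ of radius less than $r_0$. For fixed $\Lambda,r_0$ with $\Lambda r_0\le1$, this class is compact in $L^1_{loc}(U)$, and the boundaries of a convergent sequence converge locally in the Hausdorff sense. If the limit is a half space in $U$, then on compact subsets of $U$ the boundaries are eventually $C^1$ graphs and converge in $C^1$ \cite[Theorems 21.14, 26.3, 26.6]{M12}.
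\end{itemize}

\section{Properties of approximate flat flows}\label{sec:approx}

\subsection{Single steps of the scheme}

Let $\mathcal N$ be the set of the $2d$ unit vectors $\pm\sqrt{2\kappa-\kappa^2}\,e_i+(1-\kappa)e_{d+1}$, $1\le i\le d$. The pyramids $\{x\in\Omega:x\cdot n\le s\text{ for all }n\in\mathcal N\}$ have diameter at most $Cs$.

\begin{lemma}\label{lem:cut}
Let $G\in BV(\Omega,\{0,1\})$. Then $\kappa P(G)\le C_{\pm\beta}(G)\le P(G)$. Moreover, $C_\beta(G\cap\{x\cdot n<s\})\le C_\beta(G)$ for $n\in\mathcal N$ and a.e. $s$.
\end{lemma}
\begin{proof}
The divergence theorem for the constant field $e_{d+1}$ gives $\cH^d(\Tr(G))\le\mu_G(\Omega)$, and the first claim follows. Let $U=\{x\cdot n>s\}$. The divergence theorem for the field $n$ in $G\cap U$ gives
\[
\cH^d(G\cap\partial U)\le\mu_G(U)-(1-\kappa)\cH^d(\Tr(G)\cap U)\le\gamma_G(U),
\]
which is the second claim.
\end{proof}

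If $F\subset\{x\cdot n\le s\}$, then cutting a set at almost any level above $s+\sqrt h$ strictly lowers $\cF^h(\cdot,F)$, unless only a null set is removed. So the minimization takes place in a fixed pyramid. The energy $C_\beta(G)=\int(|\nu_G|+\beta(x')\nu_G\cdot e_{d+1})\,d\mu_G$ is lower semicontinuous by Reshetnyak's theorem. Hence minimizers exist and are bounded.

For $k\ge1$ we set
\[
v_k:=\frac{\sd_{F_{k-1}}}h,\qquad D_k:=\frac1{h^2}\int_{F_k\Delta F_{k-1}}\mathrm d_{F_{k-1}}\,dx,\qquad p_k:=\frac a{\sqrt h}\big||F_k|-m_0\big|,
\]
and $p_0:=0$. Steps with $F_{k-1}=\emptyset$ are trivial, and we set $v_k=D_k=0$ for them. Comparison with $F_{k-1}$ gives
\begin{equation}\label{eq:diss}
C_\beta(F_k)+p_k+hD_k\le C_\beta(F_{k-1})+p_{k-1}.
\end{equation}
Therefore
\begin{equation}\label{eq:apriori}
\kappa P(F_k)+p_k+h\sum_{j\le k}D_j\le P(E_0).
\end{equation}
From now on $h$ is small in terms of the data. In particular, $m_0/2\le|F_k|\le2m_0$ if $a=1$. When $k$ is fixed, we write $E=F_k$, $F=F_{k-1}$ and $\nu=\nu_E$. We will often use that $\int_{G\Delta F}\dF=\int_G\sd_F-\int_F\sd_F$.

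\subsection{Density estimates}

The constants in the next two lemmas depend only on $d$ and $\kappa$. The first lemma is standard \cite{LS95,MSS16,BK18,J25}. We include a proof which covers both readings of $\sd_F$.

\begin{lemma}\label{lem:density}
Let $k\ge1$.
\begin{itemize}
\item[(i)] We have $\dF\le C\sqrt h$ on $(E\Delta F)\cup\Gamma_E$. The set $E$ is a $(\Lambda_*/\sqrt h,\sqrt h/\Lambda_*)$-minimizer in $\Omega$, for some $\Lambda_*=\Lambda_*(d,\kappa)\ge1$.
\item[(ii)] For $x\in\Gamma_E$ and $r\le c\sqrt h$,
\[
\min\{|B_r(x)\cap E|,\,|B_r(x)\cap\Omega\setminus E|\}\ge cr^{d+1},\qquad cr^d\le\mu_E(B_r(x))\le Cr^d.
\]
\item[(iii)] We have $\int v_k^2\,d\mu_E\le CD_k$.
\end{itemize}
\end{lemma}
\begin{proof}
For $x\in\Ob$, let $U^+=B_r(x)\cap E$, $U^-=B_r(x)\cap\Omega\setminus E$ and $m_\pm(r)=|U^\pm|$. For a.e. $r$ we have $C_\beta(E)-C_\beta(E\Delta U^\pm)=C_{\pm\beta}(U^\pm)-2m_\pm'(r)$. Minimality and Lemma \ref{lem:cut} give
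\begin{equation}\label{eq:ode}
\kappa P(U^\pm)\pm\frac1h\int_{U^\pm}\sd_F\le2m_\pm'(r)+\frac{m_\pm(r)}{\sqrt h}.
\end{equation}

Suppose that $x\in(E\Delta F)\cup\Gamma_E$ and $\pm\sd_F(x)\ge2R\sqrt h$ with $R\ge1$. Then $m_\pm>0$. By the isoperimetric inequality,
\[
c\,m_\pm^{d/(d+1)}+(R-1)h^{-1/2}m_\pm\le2m_\pm'\le Cr^d\qquad\text{for a.e. }r<R\sqrt h.
\]
Hence $m_\pm\ge cr^{d+1}$, and then $R(R-1)\le C$. This bounds $\dF$. Consequently $\dF\le C\sqrt h$ on every ball of radius at most $\sqrt h$ which meets $\Gamma_E$, and (i) follows.

For $x\in\Gamma_E$ and $r\le c\sqrt h$, the volume terms in \eqref{eq:ode} are now absorbed by $\frac\kappa2P(U^\pm)$. Thus $c\,m_\pm^{d/(d+1)}\le P(U^\pm)\le Cm_\pm'\le Cr^d$. Together with the relative isoperimetric inequality in $B_r(x)\cap\Omega$, this gives (ii).

For (iii), let $j\in\mathbb Z$. Cover $\Gamma_E\cap\{2^j<\dF\le2^{j+1}\}$ by balls $B$ of radius $c2^j$, centered in this set and with bounded overlap. By (i), we can apply (ii) to them. On $B\cap\Omega$ the function $\sd_F$ has one sign and $2^{j-1}\le\dF\le2^{j+2}$. So $|B\cap(E\Delta F)|\ge c2^{j(d+1)}$, and $\int_B\dF^2\,d\mu_E\le C\int_{B\cap(E\Delta F)}\dF$. Now sum over the balls and over $j$.
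\end{proof}

We need a localized form of the $L^1$-estimate of \cite{LS95}.

\begin{lemma}\label{lem:L1}
Let $k\ge2$ and $0<\ell\le r\le c\sqrt h$. For every Borel set $A\subset\Omega$,
\[
|(E\Delta F)\cap A|\le C\ell\,\mu_E(\{\dist(\cdot,A)<3r\})+C\frac\ell r|E\Delta F|+\frac{h^2D_k}\ell.
\]
\end{lemma}
\begin{proof}
The last term bounds the part where $\dF\ge\ell$. Let $\{x_i\}$ be a maximal $r$-separated subset of $(E\Delta F)\cap A\cap\{\dF<\ell\}$. Since $k\ge2$, Lemma \ref{lem:density}(ii) applies to $F$. So $\Gamma_F\cap B_{2r}(x_i)$ is covered by $C(r/\ell)^d$ balls of radius $\ell$, and \eqref{eq:dist} gives $|B_r(x_i)\cap\Omega\cap\{\dF<\ell\}|\le C\ell r^d$. By bounded overlap, it suffices to show that
\[
r^d\le C\mu_E(B_{3r}(x_i))+Cr^{-1}|(E\Delta F)\cap B_{2r}(x_i)|.
\]
If $B_{2r}(x_i)$ meets $\Gamma_E$, this follows from the density estimate for $\mu_E$. Otherwise $\chi_E$ is constant on $B_{2r}(x_i)\cap\Omega$. Then either $B_r(x_i)$ meets $\Gamma_F$, and we use the volume density estimates for $F$, or $B_r(x_i)\cap\Omega\subset E\Delta F$.
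\end{proof}

Take $A=\Omega$ and $r=c\sqrt h$. If $\ell/\sqrt h$ is small, the middle term can be absorbed, and
\begin{equation}\label{eq:L1global}
|E\Delta F|\le C(d,\kappa)\big(\ell P(E_0)+h^2D_k/\ell\big).
\end{equation}
Since $hD_k\le C$, we may choose $\ell=ch\sqrt{1+D_k}$. This gives
\begin{equation}\label{eq:L1}
|E\Delta F|\le Ch\sqrt{1+D_k}\le C\sqrt h\qquad\text{for }k\ge2.
\end{equation}

\subsection{Multipliers and equi-boundedness}

Multiplier bounds which do not depend on the diameter, and volume-fixing variations for this type of scheme, appear in \cite{Ju,MPS}. In the half space we use the following horizontal field.

Let $a=1$. Let $b$ be the mollification of $\chi_E$ at a scale $\ep$, fixed by the data so that $\ep P(E)\le m_0/4$. Set
\[
X(x):=e_1\int_0^\infty b(x-\tau e_1)\,d\tau.
\]
The mollifier and its derivatives have bounded integrals along lines, and $|E|\le2m_0$. Hence
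\begin{equation}\label{eq:X}
\|X\|_{C^2}\le C,\qquad\dv X=b\in[0,1],\qquad\int_Eb\,dx\ge|E|-\ep P(E)\ge\frac{m_0}4.
\end{equation}

\begin{proposition}\label{prop:EL}
For $k\ge1$ there is $\lambda_k\in\R$ with $|\lambda_k|\le Ca\sqrt{1+D_k}$ such that, for all admissible $\Psi$,
\begin{equation}\label{eq:EL}
\delta V_E(\Psi)+\int_{\Tr(E)}\dv'(\beta\Psi')\,d\cH^d=\int(\lambda_k-v_k)\Psi\cdot\nu\,d\mu_E.
\end{equation}
If $p_k\ne0$, then $|\lambda_k|=h^{-1/2}$.
\end{proposition}
\begin{proof}
Vary $E$ by $\mathrm{id}+s\Psi$. Let $J(\Psi)$ be the derivative at $s=0$ of the first two terms of $\cF^h$, and let $I(\Psi)=\int\Psi\cdot\nu\,d\mu_E$ be that of the volume. If $a=0$, then $J=0$. If $p_k\ne0$, then $J=\pm h^{-1/2}I$. In the remaining case $|J|\le h^{-1/2}|I|$, so $J$ is a multiple of $I$. This proves \eqref{eq:EL}. For $a=1$, the bound on $\lambda_k$ follows by taking $\Psi=X$ and using Lemma \ref{lem:density}(iii).
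\end{proof}

We call $G\in BV(\Omega,\{0,1\})$ \emph{intermediate} if $E\cap F\subset G\subset E\cup F$ up to null sets.

\begin{proposition}\label{prop:compare}
Let $\Lambda_1:=ah^{-1/2}$, and let $\Lambda_k:=Ca\sqrt{1+D_k}$ for $k\ge2$, with $C$ large. For every intermediate $G$ and every $0\le\phi\in C^1(\Ob)$,
\begin{align}
C_\beta(E)+\frac1h\int_{E\Delta G}\dF\,dx&\le C_\beta(G)+\Lambda_k|E\Delta G|,\label{eq:compare}\\
\gamma_E(\phi)&\le\gamma_G(\phi)+\int_{E\Delta G}\big(|\nabla\phi|+\Lambda_k\phi\big)\,dx.\label{eq:crude}
\end{align}
Moreover, $E^h_t\subset B_{C(R_0+1+t)}$ for all $t\ge0$.
\end{proposition}
\begin{proof}
Since $\int_E\sd_F-\int_G\sd_F=\int_{E\Delta G}\dF$, inequality \eqref{eq:compare} is immediate if $a=0$ or $k=1$. Let $a=1$ and $k\ge2$. We may assume that $C_\beta(G)\le C_\beta(E)+hD_k$, so that $P(G)\le C$. By \eqref{eq:L1} and \eqref{eq:X}, $\int_Gb\ge m_0/8$. Let
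\[
s:=\frac{|E|-|G|}{\int_Gb},\qquad\Phi:=\mathrm{id}+sX.
\]
Then $|s|\le C|E\Delta G|\le C\sqrt h$, and $\Phi$ is a diffeomorphism of $\Ob$ with Jacobian $1+sb$. Thus $|\Phi(G)|=|E|$ and $C_\beta(\Phi(G))\le C_\beta(G)+C|s|$.

The function $q:=(1+sb)\sd_F\circ\,\Phi-\sd_F$ satisfies $|q|\le C|s|$ on $E\Delta F$, by Lemma \ref{lem:density}(i). Also, $\dF\le C|s|$ on $\Phi(F)\Delta F$, and this set has volume at most $C|s|P(F)$. Hence $\int_Fq=\int_{\Phi(F)\Delta F}\dF\le Cs^2$, and
\[
\int_{\Phi(G)}\sd_F-\int_G\sd_F=\int_Gq\le Cs^2+C|s||E\Delta F|\le C|s|h\sqrt{1+D_k}.
\]
Now $\cF^h(E,F)\le\cF^h(\Phi(G),F)$ gives \eqref{eq:compare}.

For $s>0$ let $U_s=\{\phi>s\}$. The set $(G\cap U_s)\cup(E\setminus U_s)$ is intermediate. Applying \eqref{eq:compare} to it gives, for a.e. $s$,
\[
\gamma_E(U_s)\le\gamma_G(U_s)+\cH^d((E\Delta G)\cap\{\phi=s\})+\Lambda_k|(E\Delta G)\cap U_s|.
\]
Integration in $s$ and the coarea formula give \eqref{eq:crude}.

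Finally, let $n\in\mathcal N$ and $F\subset\{x\cdot n\le s\}$. For a.e. $s'>s+h\Lambda_k$, apply \eqref{eq:compare} and Lemma \ref{lem:cut} to $G=E\cap\{x\cdot n<s'\}$. Since $\dF>h\Lambda_k$ on $E\setminus G$, this set is null. Thus $E\subset\{x\cdot n\le s+h\Lambda_k\}$. By \eqref{eq:apriori} we have $h\sum_{j\le k}\Lambda_j\le C(1+kh)$, and the last claim follows.
\end{proof}

\subsection{Estimates near the contact line}

Separate bounds for the first variations of the interface and of the wetted region are also central in \cite{Ta24}, where they come from boundary regularity. Here the density estimates suffice.

\begin{proposition}\label{prop:wall}
For $k\ge1$ and $0<\tau\le c\sqrt h$,
\[
\tau^{-1}\mu_E(\{x_{d+1}<\tau\})+\|\delta V_E\|(\R^{d+1})+P(\Tr(E),\partial\Omega)\le C\sqrt{1+D_k}.
\]
\end{proposition}
\begin{proof}
Test \eqref{eq:EL} with smooth approximations of $\min\{x_{d+1},\tau\}e_{d+1}$. For every $\tau>0$ this gives
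\begin{equation}\label{eq:tiltwall}
\int_{\{x_{d+1}<\tau\}}(1-\nu_{d+1}^2)\,d\mu_E\le\tau\int|\lambda_k-v_k|\,d\mu_E\le C\tau\sqrt{1+D_k}.
\end{equation}

We claim that there is $L=L(d,\kappa)\ge1$ such that
\begin{equation}\label{eq:steep}
\int_{B_r(x)}(1-\nu_{d+1}^2)\,d\mu_E\ge\frac{r^d}L\qquad\text{if }x\in\Gamma_E,\ \ Lx_{d+1}\le r\le c\sqrt h.
\end{equation}
Otherwise, take counterexamples with $L\to\infty$, translate them so that $x'=0$, and rescale them by $1/r$. By Lemma \ref{lem:density}(ii), a subsequence converges in $L^1_{loc}(B_1)$ to a set $G$ of finite perimeter, and both $G$ and $\Omega\setminus G$ have positive volume in every ball around $0$. By the Cauchy--Schwarz inequality, $\nabla'\chi_G=0$ in $B_1\cap\Omega$. So near the origin $\chi_G$ is a $\{0,1\}$-valued BV function of $x_{d+1}>0$ alone. Such a function is constant for small $x_{d+1}$, which is a contradiction.

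Cover $\Gamma_E\cap\{x_{d+1}<\tau\}$ by balls of radius $L\tau$, centered in this set and with bounded overlap. The upper density bound, \eqref{eq:steep}, and \eqref{eq:tiltwall} at height $(L+1)\tau$ bound the first term.

Next let $Y\in C^1_c(\R^{d+1},\R^{d+1})$. Test \eqref{eq:EL} with $\zeta(x_{d+1})Y$, where $0\le\zeta\le1$, $\zeta=0$ near $0$, $\zeta=1$ on $[\tau,\infty)$ and $|\zeta'|\le2/\tau$. Letting $\tau\to0$ gives $|\delta V_E(Y)|\le C\sqrt{1+D_k}\,\|Y\|_\infty$.

Finally, the perimeters of the slices $E\cap\{x_{d+1}=s\}$, integrated over $0<s<\tau$, are at most $\mu_E(\{x_{d+1}<\tau\})$. The slices converge in $L^1$ to $\Tr(E)$ as $s\to0$, outside a null set of heights. The last bound follows by lower semicontinuity.
\end{proof}

\begin{corollary}\label{cor:compact}
Consider a sequence of iterates $E=F_k$, $k\ge1$, with $h\to0$ and with $kh$ and $D_k$ bounded. Along a subsequence, $E\to E_\infty$ and $\Tr(E)\to W$ in $L^1$, and $V_E\to V$. Here $W$ has finite perimeter in $\partial\Omega$, and $V$ is integral with bounded first variation. Its multiplicity satisfies $\theta+\chi_W\equiv\chi_{\partial^*E_\infty}\pmod2$.
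\end{corollary}
\begin{proof}
By Propositions \ref{prop:compare} and \ref{prop:wall}, we can apply BV compactness to $E$ and to $\Tr(E)$. We can also apply (F1) to $V_E$ and to the varifold of $\partial^*E$, which is the sum of $V_E$ and the varifold of $\Tr(E)$.
\end{proof}

The following one-step estimate is the core of the paper. Its proof is given in Section \ref{sec:key}.

\begin{proposition}\label{prop:key}
Fix $M\ge1$. Let $2\le k\le M/h$ and $D_k\le M$. Let $\|\phi\|_{C^2(\Ob)}\le M$, and let $Y$ be a Borel vector field with $|Y|\le M$. Then
\begin{equation}\label{eq:keyA}
\int\phi\,(\chi_E-\chi_F)\,dx=h\int\phi v_k\,d\mu_E+o(h),
\end{equation}
and, if $\phi\ge0$,
\begin{equation}\label{eq:keyB}
\gamma_E(\phi)-\gamma_F(\phi)\le h\int\Big(\lambda_k\phi v_k+v_k\nabla\phi\cdot\nu+\phi\big(|Y|^2-2v_kY\cdot\nu\big)\Big)d\mu_E+o(h).
\end{equation}
The terms $o(h)$, as $h\to0$, are uniform in $k,\phi,Y$ and in the choice of minimizers.
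\end{proposition}

The expression $|Y|^2-2v_kY\cdot\nu$ is a dual form of $-v_k^2$. A dual formulation of Brakke's inequality is also used in \cite{DS26}.

\subsection{Proof of Theorem \ref{thm:main}}

For $t\in[kh,(k+1)h)$ with $k\ge1$, write $v^h,\lambda^h,D^h,p^h$ for $v_k,\lambda_k,D_k,p_k$, and set them equal to zero for $t<h$. Write also $\mu^h_t=\mu_{E^h_t}$ and $\nu^h=\nu_{E^h_t}$. We pass to subsequences without relabeling. By \eqref{eq:apriori}, for $M\ge1$,
\begin{equation}\label{eq:bad}
|\{t:D^h(t)>M\}|\le\frac CM,\qquad\sum_{k:\,D_k>M}h\sqrt{1+D_k}\le\frac C{\sqrt M}.
\end{equation}

\medskip\noindent\emph{Step 1: the sets.}
Let $0\le s<t$. Summing \eqref{eq:L1global} with $\ell=h/\sqrt{t-s}$ gives, for $h$ small in terms of $t-s$,
\[
|E^h_t\Delta E^h_{\max\{s,h\}}|\le C(d,\kappa)P(E_0)\sqrt{t-s}.
\]
By equi-boundedness and BV compactness, a subsequence converges at all rational times, and hence at all times. The estimate also shows that $F_1\to E_{0+}$. Since $\int_{F_1\Delta E_0}\mathrm d_{E_0}\le Ch$ and $\mathrm d_{E_0}>0$ in $\Omega\setminus\partial E_0$, we have $|(F_1\Delta E_0)\setminus\partial E_0|\to0$. With \eqref{eq:apriori}, this proves (i).

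\medskip\noindent\emph{Step 2: the interfaces.}
By \eqref{eq:crude} with $G=F$ and \eqref{eq:L1}, for $k\ge2$ and $\phi\ge0$,
\begin{equation}\label{eq:crude2}
\gamma_{F_k}(\phi)-\gamma_{F_{k-1}}(\phi)\le Ch\|\nabla\phi\|_\infty\sqrt{1+D_k}+Cah\|\phi\|_\infty(1+D_k).
\end{equation}
So the bounded functions $t\mapsto\gamma_{E^h_t}(\phi)$ have uniformly bounded variation on $[h,T]$. By Helly's theorem and a diagonal argument, $\gamma_{E^h_t}\to\gamma_t$ for every $t$.

By Fatou's lemma, $\liminf_hD^h(t)<\infty$ for a.e. $t$. Fix such a $t>0$, and consider any subsequence along which $D^h(t)$ is bounded. Corollary \ref{cor:compact} gives a limit pair $(V,W)$, and $(\theta+\beta\chi_W)\cH^d=\gamma_t$. Since $\theta$ is an integer and $|\beta|<1$, this identity determines $\theta$. Then \eqref{eq:parity} determines $W$. So the pair does not depend on the subsequence, and we call it $(V_t,W_t)$.

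By the first bound in \eqref{eq:bad}, the maps $t\mapsto(V_{E^h_t},\Tr(E^h_t))$ are therefore Cauchy in measure on bounded intervals, with limit $(V_t,W_t)$. A subsequence converges for a.e. $t$. This proves (ii).

\medskip\noindent\emph{Step 3: the motion law.}
Let $\mu:=\mu_t\,dt$. We have $\iint|v^h|^2d\mu^h_t\,dt\le C$ and $\int_0^T|\lambda^h|^2dt\le Ca(1+T)$. By Cauchy--Schwarz and the Riesz representation theorem, along a subsequence,
\[
v^h\nu^h\mu^h_t\,dt\to\bv\mu,\qquad v^h\mu^h_t\,dt\to u\mu,\qquad\lambda^h\rightharpoonup\lambda\ \text{ in }L^2_{loc},
\]
with $\bv,u\in L^2(\mu)$. In \eqref{eq:EL}, write $\int\Psi\cdot\nu\,d\mu_E=\int_E\dv\Psi$. Multiply by a test function of $t$ and pass to the limit. Using a countable dense set of fields $\Psi$, we obtain \eqref{eq:motion}. By \eqref{eq:parity} we have $\mu_{E_t}=\theta_t^{-1}\chi_{\partial^*E_t\cap\Omega}\,\mu_t$, so the formula for $\bv$ in $\Omega$ follows.

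For a continuous field $Y$ with compact support, Cauchy--Schwarz and varifold convergence give $|\int\bv\cdot Y\,d\mu|\le C\|Y^\perp\|_{L^2(\mu)}$, where $Y^\perp$ is the component normal to $V_t$. This extends to $Y\in L^2(\mu)$. Hence $\bv$ is normal to $V_t$.

\medskip\noindent\emph{Step 4: the energy inequalities.}
Let $0<s<t$, let $\phi\ge0$ be of class $C^2$, and let $Y$ be continuous with compact support. Put $\phi_k=\phi(\cdot,kh)$ and $Y_k=Y(\cdot,kh)$. We sum
\[
\gamma_{F_k}(\phi_k)-\gamma_{F_{k-1}}(\phi_{k-1})=(\gamma_{F_k}-\gamma_{F_{k-1}})(\phi_k)+\gamma_{F_{k-1}}(\phi_k-\phi_{k-1})
\]
over $s<kh\le t$. Fix a large $M$.

If $D_k\le M$, we use \eqref{eq:keyB} together with $|\lambda_k\int\phi_kv_k\,d\mu_{F_k}|\le Ca\|\phi\|_\infty(1+D_k)$. If $D_k>M$, we use \eqref{eq:crude2}. For these latter steps, the first term of \eqref{eq:crude2} and the missing integrals
\[
h\int\big(v_k\nabla\phi_k\cdot\nu+\phi_k(|Y_k|^2-2v_kY_k\cdot\nu)\big)\,d\mu_{F_k}
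\]
add up to at most $C(\phi,Y)/\sqrt M$ in absolute value, by \eqref{eq:bad}. Let $h\to0$ and then $M\to\infty$. We obtain \eqref{eq:brakke} with $|Y|^2-2Y\cdot\bv$ in place of $-|\bv|^2$. Now let $Y\to\bv$ in $L^2(\mu)$, and approximate $C^1$ test functions by $C^2$ ones.

If $a=0$ and $|\partial E_0|=0$, then by \eqref{eq:crude} the first step contributes at most $\|\nabla\phi\|_\infty|F_1\Delta E_0|+o(1)$, which tends to zero. So $s=0$ is allowed. This proves (vi).

For (v), let $k\ge2$ and $D_k\le M$. For small $h$ we have $|\lambda_k|<h^{-1/2}$, and therefore $p_k=0$. By \eqref{eq:keyA} with $\phi=1$,
\[
h\lambda_k\int v_k\,d\mu_{F_k}=\lambda_k(|F_k|-|F_{k-1}|)+o(h)\le p_{k-1}+o(h).
\]
So \eqref{eq:keyB} with $\phi=1$ gives
\[
C_\beta(F_k)+p_k-C_\beta(F_{k-1})-p_{k-1}\le h\int(|Y_k|^2-2v_kY_k\cdot\nu)\,d\mu_{F_k}+o(h).
\]
For all other $k$, the left-hand side is nonpositive by \eqref{eq:diss}. Summing and passing to the limit as before, we get \eqref{eq:sharp} with $\liminf_hp^h(s)$ added on the right. This term vanishes if $s=0$ or $\liminf_hD^h(s)<\infty$.

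Finally, let $0\le\psi\in C^1_c(\Ob\times(0,\infty))$. Apply \eqref{eq:brakke} to $\ep\psi e^{-x_{d+1}/\ep}$ and to $\ep\psi(1-e^{-x_{d+1}/\ep})$, and let $\ep\to0$. This gives $\int_{\partial\Omega\times(0,\infty)}\psi\,\bv\cdot e_{d+1}\,d\mu=0$. Since $\bv$ is normal to $V_t$, it vanishes $\mu$-a.e. on $\partial\Omega\times(0,\infty)$. This completes (iii).

\medskip\noindent\emph{Step 5: transport.}
Let $\chi(x,t):=\chi_{E_t}(x)$ and $O:=\Omega\times(0,\infty)$. For $\phi\in C^\infty_c(O)$, sum \eqref{eq:keyA} over the steps with $D_k\le M$. The other steps are controlled by \eqref{eq:L1}, Lemma \ref{lem:density}(iii) and \eqref{eq:bad}. In the limit we find $\partial_t\chi=u\mu$ in $O$. Since also $\mu_{E_t}\le\mu_t$, we have $\chi\in BV_{loc}(O)$ and $|D\chi|=q\mu$ for some $q\in L^1_{loc}(\mu)$.

To identify $u$, we follow the blow-up argument of \cite{MR08,ST}; see also \cite{Ta26}. Let
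\[
L(\phi):=\int(\partial_t\phi+\bv\cdot\nabla\phi)\,d\mu.
\]
By \eqref{eq:brakke}, $L(\phi)\ge-C(1+T)\|\phi\|_\infty$ for $0\le\phi\in C^1_c(\Omega\times(0,T))$. Apply this to $\phi_0\pm\psi$, where $\phi_0$ is a fixed cut-off function and $|\psi|\le\phi_0$. It follows that $L$ is a signed Radon measure in $O$.

By the differentiation theorem for Radon measures, $|D\chi|$-a.e. point $z_0\in O$ has the following properties. It lies in the reduced boundary of $\{\chi=1\}$, with normal $N\in\R^{d+2}$. It is a $\mu$-Lebesgue point of $q$ and $\bv$, with $q(z_0)>0$. Finally, $|L|(B_r(z_0))=O(\mu(B_r(z_0)))$ as $r\to0$.

By De Giorgi's theorem, the blow-ups of $\mu$ at $z_0$ then converge to $q(z_0)^{-1}\cH^{d+1}\llcorner N^\perp$. For $\phi\in C^1_c(\R^{d+2})$, put $\phi_r(z)=r^{-d}\phi((z-z_0)/r)$. Then $L(\phi_r)=O(r)$, while
\[
L(\phi_r)\to\frac1{q(z_0)}\int_{N^\perp}(\bv(z_0),1)\cdot\nabla_{x,t}\phi\,d\cH^{d+1}.
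\]
Hence $(\bv(z_0),1)\cdot N=0$. This means that $\partial_t\chi=\bv\cdot\nu_{E_t}\,\mu_{E_t}dt$ in $O$.

Cut-off functions of $x_{d+1}$ and dominated convergence extend this identity to test functions which do not vanish on $\partial\Omega$. The $L^1$-continuity in time then gives \eqref{eq:transport}. If $a=1$, the choice $\phi=1$ gives $\int\bv\cdot\nu_{E_t}\,d\mu_{E_t}=0$ for a.e. $t$, which is the formula for $\lambda$. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
In (i) we have $\mu_t=\mu_{E_t}$, so \eqref{eq:parity} gives $W_t=\Tr(E_t)$. Parts (iii) and (iv) of Theorem \ref{thm:main} are then the identities of \cite[Theorem 2]{J25}.

For (ii), take $a=0$ and $\beta=0$. Translate $E_0$ so that its closed convex hull $K$ lies in $\Omega$. The iterates of the scheme in $\R^{d+1}$ stay in $K$, since intersecting with a convex set does not increase the perimeter. For $F\subset K$ and small $h$, Lemma \ref{lem:density}(i) shows that every minimizer of $\cF^h(\cdot,F)$ is compactly contained in $\Omega$. For such sets $C_\beta=P$, so the two minimization problems have the same value. Hence the iterates in $\R^{d+1}$ form an approximate flat flow in our sense, and Theorem \ref{thm:main} applies.
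\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

\subsection{Flat sheets}

Given a unit vector $n$ and an orthonormal basis of $n^\perp$, we use coordinates $(y,z)\in n^\perp\times\R$. For $x=(y_0,z_0)$, $K\ge1$, $\sigma>0$ and $1\le j\le4$, let
\[
Z_j(x):=\{(y,z):|y-y_0|_\infty<jK\sqrt h,\ |z-z_0|<j\sigma\sqrt h\}.
\]

\begin{lemma}\label{lem:sheet}
Let $\sigma>0$ be small in terms of $d,\kappa$. For all $K\ge1$ and $\delta\in(0,\frac1{10})$ there is $\ep>0$ with the following property. Suppose that $k\ge2$, $x\in\Gamma_E$, $Z_4(x)\subset\Omega$, and
\begin{equation}\label{eq:small}
h^{-d/2}\int_{Z_4(x)}\big(1-(\nu\cdot n)^2\big)\,d\mu_E+h^{-(d+1)/2}|(E\Delta F)\cap Z_4(x)|\le\ep.
\end{equation}
Then, after possibly replacing $n$ by $-n$, the sets $E$ and $F$ coincide in $Z_3(x)$ with the subgraphs of $C^1$ functions $f$ and $g$, where
\[
|f-z_0|,\ |g-z_0|\le\delta\sigma\sqrt h,\qquad|\nabla f|,\ |\nabla g|\le\delta.
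\]
\end{lemma}
\begin{proof}
Suppose that the claim fails along a sequence with $\ep\to0$. Translate, rotate and rescale so that $x=0$, $n$ is fixed and $h=1$. Both $E$ and $F$ become $(\Lambda_*,1/\Lambda_*)$-minimizers in the fixed box $Z_4$. By (F2) and \eqref{eq:small}, they subconverge to the same minimizer $G$, with $0\in\partial G$ and $\nabla_y\chi_G=0$. So $\partial G\cap Z_4$ consists of finitely many planes $\{z=\mathrm{const}\}$, one of which is $\{z=0\}$.

Suppose that there is a neighboring plane $\{z=\tau\}$, with $0<|\tau|<4\sigma$. Exchange $G$ and its complement between the two planes over the disc $\{|y|<r\}$, where $r=1/(2\Lambda_*)$. Minimality gives $2r^d\le4\sigma(dr^{d-1}+\Lambda_*r^d)$, which is false for small $\sigma$. Hence $G$ is a half space in $Z_4$, and (F2) gives a contradiction.
\end{proof}

We fix such a $\sigma$, so small that Proposition \ref{prop:wall} also applies with $\tau=4\sigma\sqrt h$.

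\subsection{The intermediate set}

It suffices to consider an arbitrary sequence $h\to0$, with $k,E,F,\phi,Y$ depending on $h$ as in Proposition \ref{prop:key}, and to prove \eqref{eq:keyA} and \eqref{eq:keyB} along a subsequence. By Corollary \ref{cor:compact}, we may assume that $V_E$ converges to an integral varifold $V$. Write $v=v_k$ and $\lambda=\lambda_k$. In this section, constants may also depend on $M$. Thus
\begin{equation}\label{eq:M}
|\lambda|+\Lambda_k+\int v^2d\mu_E\le C,\qquad|E\Delta F|\le Ch.
\end{equation}
Fix $\delta\in(0,\frac1{10})$, put $K:=\delta^{-2}$, and let $\ep$ be given by Lemma \ref{lem:sheet}. We show that the errors in \eqref{eq:keyA} and \eqref{eq:keyB} are at most $C\sqrt\delta\,h$ for small $h$, with $C$ independent of $\delta$. This proves the proposition.

\medskip\noindent\emph{Step 1: most points lie on flat sheets.}
The varifold $V$ is rectifiable, and its tangent plane is $\partial\Omega$ at $\|V\|$-a.e. point of $\partial\Omega$. Apply the Vitali--Besicovitch covering theorem at the Lebesgue points of the tangent plane. We obtain finitely many disjoint open balls $U_i$ with $\|V\|(\partial U_i)=0$, and unit vectors $n_i$, with the following properties. For each $i$, either $\overline{U_i}\subset\Omega$ or $n_i=e_{d+1}$. Moreover, by varifold convergence, for small $h$,
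\[
\mu_E\Big(\Omega\setminus\bigcup_iU_i\Big)<\delta,\qquad\sum_i\int_{U_i}\big(1-(\nu\cdot n_i)^2\big)\,d\mu_E<\delta\ep K^{-d}.
\]
In $U_i$ we use coordinates with $n=n_i$. Call $x\in\Gamma_E\cap U_i$ \emph{good} if $Z_4(x)\subset U_i\cap\Omega$ and \eqref{eq:small} holds.

If the inclusion fails, then $x$ is within $CK\sqrt h$ of $\partial U_i$, or $x_{d+1}<4\sigma\sqrt h$. The $\mu_E$-measure of these points tends to zero, by $\|V\|(\partial U_i)=0$ and Proposition \ref{prop:wall}.

For the other points, note that the relation $\tilde x\in Z_4(x)$ is symmetric, and that $\mu_E(Z_4(\tilde x))\le CK^dh^{d/2}$ by Lemma \ref{lem:density}(ii). By Fubini's theorem and Chebyshev's inequality, those at which \eqref{eq:small} fails have measure at most
\[
CK^d\ep^{-1}\big(\delta\ep K^{-d}+h^{-1/2}|E\Delta F|\big)\le C\delta+o(1).
\]
So the points which are not good have $\mu_E$-measure at most $C\delta$ for small $h$.

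\medskip\noindent\emph{Step 2: construction of $G$.}
Tile $n_i^\perp$ by a grid of open cubes of side $K\sqrt h$. To each good point $x=(y_0,z_0)\in U_i$, associate a grid cube $Q$ with $y_0\in\overline Q$, and the box
\[
R(x):=Q\times(z_0-\sigma\sqrt h,z_0+\sigma\sqrt h)\subset Z_1(x)\subset U_i.
\]
Choose a maximal disjoint family of these boxes, $R_j=R(x_j)=Q_j\times I_j$. It is finite. Let $f_j,g_j$ be given by Lemma \ref{lem:sheet} at $x_j$, and let $S_j$ be the graph of $f_j$ over $Q_j$.

If $x$ is good, then $R(x)$ meets some $R_j$. The two boxes have the same base, so $x\in Z_3(x_j)$, and hence $x\in\overline{S_j}$. Let $Q_j'$ and $Q_j''$ be the cubes concentric with $Q_j$ and smaller by the factors $1-\delta$ and $1-2\delta$. Let $S_j''$ be the part of $S_j$ over $Q_j''$. Since $|\nabla f_j|\le\delta$, we have $\mu_E(S_j\setminus S''_j)\le C\delta\mu_E(S_j)$. Therefore
\begin{equation}\label{eq:cover}
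\mu_E\Big(\Omega\setminus\bigcup_jS_j''\Big)\le C\delta.
\end{equation}
Choose $\zeta_j\in C^1_c(Q_j;[0,1])$ with $\zeta_j=1$ on $Q_j'$ and
\[
|\nabla\zeta_j|\le\frac C{\delta K\sqrt h}=\frac{C\delta}{\sqrt h}.
\]
Put $\eta_j:=\zeta_j^2$ and $w_j:=f_j-g_j$. Let $G$ be equal to $F$ outside $\bigcup_jR_j$, and to the subgraph of $g_j+\eta_jw_j$ in $R_j$. Then $G$ is intermediate, and $G\Delta F\Subset\bigcup_jR_j$.

\medskip\noindent\emph{Step 3: from $G$ to $E$.}
Let $A:=\Omega\setminus\bigcup_j(Q_j'\times I_j)$. Then $E\Delta G\subset(E\Delta F)\cap A$ up to a null set, and each $S_j''$ has distance at least $\sigma\sqrt h/2$ from $A$. Apply Lemma \ref{lem:L1} with $r=c\sqrt h\le\sigma\sqrt h/6$ and $\ell=h/\sqrt\delta$. By \eqref{eq:cover} and \eqref{eq:M},
\begin{equation}\label{eq:EG}
|E\Delta G|\le C\sqrt\delta\,h+C\delta^{-1/2}h^{3/2}\le C\sqrt\delta\,h
\end{equation}
for small $h$. Hence, for $\phi\ge0$, \eqref{eq:crude} gives
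\begin{equation}\label{eq:GtoE}
\gamma_E(\phi)\le\gamma_G(\phi)+C\sqrt\delta\,h.
\end{equation}

\medskip\noindent\emph{Step 4: from $F$ to $G$.}
Fix a box, drop the index $j$, and put $\tilde g:=g+\eta w$. Functions on $S$ are regarded as functions of $y\in Q$. In particular, let $\tilde\phi(y):=\phi(y,f(y))$.

For $x\in S$, the closed ball of radius $|w|\le2\delta\sigma\sqrt h$ around $x$ lies in $Z_3(x_j)\subset\Omega$. By \eqref{eq:dist}, $\dF(x)$ is therefore the distance from $x$ to the graph of $g$. This distance lies between $|w|/\sqrt{1+\delta^2}$ and $|w|$, and $\sd_F(x)$ has the sign of $w$. Thus, on $S$,
\begin{equation}\label{eq:wv}
|w-hv|\le\delta h|v|,\qquad|\nu-n|\le\delta,\qquad d\mu_E=(1+O(\delta))\,dy.
\end{equation}
Let $\cA(p):=\sqrt{1+|p|^2}$. Test \eqref{eq:EL} with a field supported in the box and equal to $\psi(y)n$ near $S$. This gives
\begin{equation}\label{eq:graphEL}
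\int_QD\cA(\nabla f)\cdot\nabla\psi\,dy=\int_Q(\lambda-v)\psi\,dy\qquad\text{for }\psi\in C^1_c(Q).
\end{equation}

Where $\zeta>0$, we can write $\nabla\tilde g=(1-\eta)\nabla g+\eta(\nabla f+2w\nabla\zeta/\zeta)$. Since $\cA$ is convex and $D^2\cA\le\mathrm{id}$,
\[
\cA(\nabla\tilde g)\le(1-\eta)\cA(\nabla g)+\eta\cA(\nabla f)+w\,D\cA(\nabla f)\cdot\nabla\eta+2w^2|\nabla\zeta|^2.
\]
By convexity again, $\cA(\nabla f)-\cA(\nabla g)\le D\cA(\nabla f)\cdot\nabla w$. Hence
\begin{equation}\label{eq:convex}
\cA(\nabla\tilde g)-\cA(\nabla g)\le D\cA(\nabla f)\cdot\nabla(\eta w)+2w^2|\nabla\zeta|^2.
\end{equation}
This is also true, trivially, where $\zeta=0$.

Let $\phi\ge0$. The contribution of the box to $\gamma_G(\phi)-\gamma_F(\phi)$ is
\[
J:=\int_Q\big(\phi(y,\tilde g)\cA(\nabla\tilde g)-\phi(y,g)\cA(\nabla g)\big)\,dy.
\]
We have $|\nabla g|+|\nabla\tilde g|\le C\delta$ and $|w|\le\delta$. Expanding $\phi$ in $z$ around $z=f(y)$, we see that the integrand equals
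\[
\tilde\phi\,\big(\cA(\nabla\tilde g)-\cA(\nabla g)\big)+\eta w\,\partial_z\phi+O(\delta|w|).
\]
Now use \eqref{eq:convex}, and then \eqref{eq:graphEL} with $\psi=\tilde\phi\eta w$. The term $\eta w\,D\cA(\nabla f)\cdot\nabla\tilde\phi$ is $O(\delta|w|)$. We obtain
\begin{align*}
J&\le\int_Q\eta w\big((\lambda-v)\tilde\phi+\partial_z\phi\big)\,dy+C\int_Q\Big(\delta|w|+\frac{\delta^2w^2}h\Big)dy\\
&\le h\int_S\eta\big(\lambda\phi v-\phi v^2+v\nabla\phi\cdot\nu\big)\,d\mu_E+C\delta h\int_S(|v|+v^2)\,d\mu_E,
\end{align*}
where the second line uses \eqref{eq:wv}. In the same way, for $\phi$ of any sign,
\[
\int_R\phi\,(\chi_G-\chi_F)\,dx=\int_Q\int_g^{\tilde g}\phi\,dz\,dy=h\int_S\eta\phi v\,d\mu_E+O\Big(\delta h\int_S|v|\,d\mu_E\Big).
\]

\medskip\noindent\emph{Step 5: conclusion.}
Let $\eta:=\eta_j$ on $S_j$, and $\eta:=0$ on the rest of $\Gamma_E$. By \eqref{eq:cover}, \eqref{eq:M} and Cauchy--Schwarz,
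\[
\int(1-\eta)(1+|v|)\,d\mu_E\le C\sqrt\delta.
\]
Sum the two estimates of Step 4 over the boxes, and use $-v^2\le|Y|^2-2vY\cdot\nu$ in the first one. The remaining integrands grow at most linearly in $v$. So we may replace $\eta$ by $1$ at a cost of $C\sqrt\delta\,h$. Together with \eqref{eq:EG} and \eqref{eq:GtoE}, this gives \eqref{eq:keyA} and \eqref{eq:keyB} with error $C\sqrt\delta\,h$. \qed

\section{Proof of Theorem \ref{thm:consistency}}\label{sec:consistency}

We use the relative energy method of Fischer, Hensel, Laux and Simon \cite{FHLS}. It was extended to varifold solutions in \cite{HLa}, to a constant contact angle in \cite{HLb,HM22}, and to the volume constraint in \cite{L22,P25}. The computation below follows these works. What we have to supply is a calibration for a variable angle in any dimension, compatible with the volume constraint.

Let $\lambda^*$ be the multiplier of the smooth solution, and let $\Sigma:=\{\varrho=0\}\subset\Ob\times[0,T]$. In this section, constants may also depend on the smooth solution, on $\beta$, on $T$ and on $R_0$. All estimates are made in a fixed ball containing $E_t$ and $A_t$ for $t\le T$. We write $(\nabla B)_{ij}=\partial_jB_i$.

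\begin{lemma}\label{lem:calib}
There are smooth vector fields $\xi,B$ on $\Ob\times[0,T]$ and a smooth function $\omega$ such that, with a dot denoting $\partial_t+B\cdot\nabla$,
\begin{gather}
\xi=\nu_{A_t}\text{ on }\Sigma_t,\qquad|\xi|\le1-2\kappa\varrho^2,\qquad\xi_{d+1}=-\beta\text{ and }B_{d+1}=0\text{ on }\partial\Omega,\label{eq:c1}\\
|\dot\varrho|+|\dv B|+|B\cdot\xi+\dv\xi-\lambda^*|\le C|\varrho|,\label{eq:c2}\\
|\xi\cdot\dot\xi|\le C\varrho^2,\qquad|\dot\xi+(\nabla B)^T\xi-\omega\xi|\le C|\varrho|.\label{eq:c3}
\end{gather}
\end{lemma}
\begin{proof}
Let $N:=\nabla\varrho/|\nabla\varrho|$ near $\Sigma$. We first find $\xi^0$ with $|\xi^0|\le1$, $\xi^0=N$ on $\Sigma$, and $\xi^0_{d+1}=-\beta$ on $\partial\Omega$. These conditions are convex, so by a partition of unity it suffices to work locally. Away from $\Sigma$ take $-\beta(x')e_{d+1}$. Near a point of $\Sigma$ with $x_{d+1}>0$ take $N$.

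At a contact point, Young's law gives $N_{d+1}=-\beta$, so $\nabla'\varrho\ne0$. Hence there are local coordinates $(\varrho,x_{d+1},y)$, where $y$ consists of $t$ and $d-1$ horizontal variables. In these coordinates, set
\[
b:=N_{d+1}(0,x_{d+1},y)-\beta(\varrho,0,y)+\beta(0,0,y),\qquad\xi^0:=\Big(\sqrt{1-b^2}\,\frac{\nabla'\varrho}{|\nabla'\varrho|},\,b\Big).
\]
Then $b=N_{d+1}$ on $\Sigma$ and $b=-\beta$ on $\partial\Omega$, as required. Now define
\[
\xi:=(1-\varrho^2)\xi^0-\varrho^2\beta(x')e_{d+1}.
\]

Similarly, there is a smooth field $Z$, tangent to $\partial\Omega$, with $Z\cdot\nabla\varrho=1$ on $\Sigma$. Near contact points one takes $(\nabla'\varrho,0)/|\nabla'\varrho|^2$. Define
\[
\tilde B:=-(\partial_t\varrho)Z,\qquad B:=\tilde B-\varrho\,(\dv\tilde B)Z.
\]
Then \eqref{eq:c1} holds. On $\Sigma$ we have $\dot\varrho=0$ and $\dv B=0$, and $B\cdot\xi$ is the normal speed.

A smooth function which vanishes on $\Sigma$ is a smooth multiple of $\varrho$. The nonnegative function $1-|\xi|^2$ vanishes on $\Sigma$ together with its gradient, so it is a smooth multiple of $\varrho^2$. In particular, $\dv\xi=H_{A_t}$ on $\Sigma$, and \eqref{eq:c2} follows from \eqref{eq:flow}. Differentiating $1-|\xi|^2$ and using $|\dot\varrho|\le C|\varrho|$ gives the first part of \eqref{eq:c3}.

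On $\Sigma$, the vector $\nabla\dot\varrho=(\partial_t+B\cdot\nabla)\nabla\varrho+(\nabla B)^T\nabla\varrho$ is parallel to $\nabla\varrho$. Since $\partial_t+B\cdot\nabla$ is tangent to $\Sigma$, it follows that $\dot\xi+(\nabla B)^T\xi$ is parallel to $\xi$ there. Take $\omega:=\xi\cdot(\dot\xi+(\nabla B)^T\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consistency}]
Take any limit given by Theorem \ref{thm:main}. Since $|\partial E_0|=0$, we have $E_{0+}=E_0$. Define
\[
\cE(t):=\gamma_t(\Ob)-\int_{E_t}\dv\xi\,dx,\qquad\cV(t):=\int(\chi_{E_t}-\chi_{A_t})\varrho\,dx=\int_{E_t\Delta A_t}|\varrho|\,dx.
\]
By \eqref{eq:c1}, $\int_G\dv\xi\le C_\beta(G)$ for every bounded $G$, with equality for $G=A_t$. Applying this to $E^h_t$ shows that $\cE(t)\ge0$ for every $t$. Also $\cE(0)=\cV(0)=0$.

\medskip\noindent\emph{Step 1: coercivity.}
For a.e. $t$, write $E=E_t$, $\nu=\nu_{E_t}$, $u=\bv\cdot\nu$ and $\mu'=\mu_t-\mu_E$. By \eqref{eq:parity}, $\mu'\ge0$ and $\cH^d(W_t\Delta\Tr(E))\le\mu'(\partial\Omega)$. Hence
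\begin{equation}\label{eq:coercive}
\cE=\int(1-\xi\cdot\nu)\,d\mu_E+\mu'(\Ob)+\int_{\partial\Omega}\beta(\chi_{W_t}-\chi_{\Tr(E)})\,d\cH^d\ge\int(1-\xi\cdot\nu)\,d\mu_E+2\kappa\mu'(\Ob).
\end{equation}
By \eqref{eq:c1}, we have pointwise
\begin{equation}\label{eq:pointwise}
|\nu-\xi|^2+\varrho^2+|(\nu-\xi)\cdot\xi|\le C(1-\xi\cdot\nu).
\end{equation}
If $a=1$, then $\int u\,d\mu_E=0$ and $\int_{A_t}\dv B=0$, since both flows preserve volume. So, by \eqref{eq:c2},
\begin{equation}\label{eq:vol}
\Big|\int(u-B\cdot\nu)\,d\mu_E\Big|=\Big|\int_E\dv B\Big|=\Big|\int(\chi_E-\chi_{A_t})\dv B\Big|\le C\cV.
\end{equation}
If $a=0$, then $\lambda=\lambda^*=0$, and \eqref{eq:vol} will not be needed.

\medskip\noindent\emph{Step 2: evolution of $\cE$.}
Use \eqref{eq:sharp} with $s=0$, and \eqref{eq:transport} with $\phi=\dv\xi$. Since $\partial_t\xi$ is tangent to $\partial\Omega$, we obtain $\cE(t)\le\cE(0)+\int_0^t\mathcal R\,d\tau$, where
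\[
\mathcal R:=-\int|\bv|^2d\mu_\tau-\int(u\dv\xi+\partial_t\xi\cdot\nu)\,d\mu_E.
\]
Add to $\mathcal R$ the identity \eqref{eq:motion} with $\Psi=B$, and split $\mu_\tau=\mu_E+\mu'$. The integrals against $\mu'$ contribute at most $C\mu'(\Ob)\le C\cE$, because $-|\bv|^2+\bv\cdot B\le C$. Replacing $W_\tau$ by $\Tr(E)$ also costs at most $C\cE$. Since $\bv=u\nu$ holds $\mu_E$-a.e., we find with \eqref{eq:vol} that
\begin{align*}
\mathcal R\le{}&\int\big(-u^2+uB\cdot\nu-u\dv\xi-\partial_t\xi\cdot\nu+\dv B-\nu\cdot\nabla B\,\nu\big)\,d\mu_E\\
&+\int_{\Tr(E)}\dv'(\beta B')\,d\cH^d+C\cE+C|\lambda|\cV.
\end{align*}
Consider the field $\Theta$ with components $\Theta_i:=\sum_j\partial_j(B_i\xi_j-\xi_iB_j)$, that is,
\[
\Theta=\nabla B\,\xi+B\dv\xi-(B\cdot\nabla)\xi-\xi\dv B.
\]
It is divergence-free, and $\Theta_{d+1}=\dv'(\beta B')$ on $\partial\Omega$ by \eqref{eq:c1}. So the integral over $\Tr(E)$ equals $\int\Theta\cdot\nu\,d\mu_E$. The total integrand against $\mu_E$ is then
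\begin{align*}
&-(u-B\cdot\nu)(u+\dv\xi)+(1-\xi\cdot\nu)\dv B\\
&\qquad-\xi\cdot\dot\xi-(\nu-\xi)\cdot\big(\dot\xi+(\nabla B)^T\xi\big)-(\nu-\xi)\cdot\nabla B\,(\nu-\xi).
\end{align*}
By \eqref{eq:c3} and \eqref{eq:pointwise}, all terms but the first are at most $C(1-\xi\cdot\nu)$. By \eqref{eq:c2},
\[
u+\dv\xi=(u-B\cdot\nu)+B\cdot(\nu-\xi)+\lambda^*+O(|\varrho|).
\]
So the first term is at most $-\frac12(u-B\cdot\nu)^2-\lambda^*(u-B\cdot\nu)+C(1-\xi\cdot\nu)$. With \eqref{eq:coercive} and \eqref{eq:vol}, we conclude that
\begin{equation}\label{eq:R}
\mathcal R\le-\frac12\int(u-B\cdot\nu)^2d\mu_E+C\cE+C(1+|\lambda|)\cV.
\end{equation}

\medskip\noindent\emph{Step 3: evolution of $\cV$, and conclusion.}
Use \eqref{eq:transport} with $\phi=\varrho$, and the divergence theorem for $\varrho B$ in $E_t$ and in $A_t$. Since $\varrho=0$ on $\Sigma$, the function $\cV$ is absolutely continuous, and
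\begin{align*}
\cV'&=\int(\chi_E-\chi_{A_t})(\dot\varrho+\varrho\dv B)\,dx+\int\varrho\,(u-B\cdot\nu)\,d\mu_E\\
&\le C\cV+C\cE+\frac12\int(u-B\cdot\nu)^2d\mu_E.
\end{align*}
Adding \eqref{eq:R}, we obtain for every $t\in[0,T]$
\[
(\cE+\cV)(t)\le(\cE+\cV)(0)+C\int_0^t(1+|\lambda|)(\cE+\cV)\,d\tau.
\]
Since $\lambda\in L^1(0,T)$ and $\cE+\cV$ is bounded, Gronwall's lemma gives $\cE=\cV=0$ on $[0,T]$. Thus $E_t=A_t$ and $\gamma_t(\Ob)=C_\beta(A_t)$ for every $t\le T$. By \eqref{eq:coercive}, $\mu'=0$ for a.e. $t$, so $V_t=V_{A_t}$ and $W_t=\Tr(A_t)$. Every sequence $h\to0$ has a subsequence with this same limit, and therefore the whole family converges.
\end{proof}

\end{document}
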